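\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\textup{d}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\Id{\textup{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Extreme statistics of anomalous subdiffusion following a generalized Langevin equation: Search times in large domains and the number of searchers needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viscoelastic subdiffusion, modeled by fractional Brownian motion or a generalized Langevin equation, is not Markovian, so the renewal methods of first passage theory do not apply to it. We prove the basic laws of target search for this motion in every dimension $d$, for targets of general shape, and for every completely monotone memory with subdiffusive exponent $\alpha$. The mean first passage time in a periodic box of side $\ell$ is asymptotic to $h\ell^{d}$. The survival probability in free space is asymptotic to $hV'(t)$ with the same constant $h$, where $V(t)$ is the mean volume swept out by time $t$. Laws of this form were predicted by Gu\'erin et al.\ and Levernier et al., who related the two prefactors by an approximation that we replace with an identity. We also find the distribution of the search time in a large box and every moment of the fastest of $N$ searchers. If $\alpha d<2$, each additional searcher lowers the power of $\ell$ in the mean search time by $2/\alpha-d$, until that time no longer grows with the box. In three dimensions, finitely many searchers achieve this exactly when $\alpha<2/3$. The proofs write the searcher as a sum of Markov modes whose killed transition operators are compact.
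\end{abstract}

\section{Introduction}

A particle is subdiffusive if its mean-squared displacement grows like $t^{\alpha}$ with $\alpha\in(0,1)$. Such motion is common inside cells \cite{hofling}, and two different kinds of model describe it. In the first, the particle is immobilized for long random times, and its density solves a fractional Fokker-Planck equation. In the second, the particle is pushed back by a viscoelastic medium. Its position is then a Gaussian process with long memory, such as fractional Brownian motion (fBm) or the solution of a generalized Langevin equation (GLE) \cite{mckinley}.

Many cellular events begin when the first of $N$ searchers reaches a target. If $\tau^{(1)},\dots,\tau^{(N)}$ are independent copies of a first passage time (FPT), the relevant time is the extreme FPT,
\begin{align*}
T_{N}:=\min\{\tau^{(1)},\dots,\tau^{(N)}\}.
\end{align*}
For the first kind of model, Lawley \cite{lawley2020} proved that $\E[T_{N}]$ is of order $(\ln N)^{1-2/\alpha}$ as $N\to\infty$, which is smaller than the $1/\ln N$ of normal diffusion. He connected this with the suggestion of Guigas and Weiss \cite{guigas} that cells benefit from subdiffusion, although their simulations used the second kind of model. He later found the large $N$ asymptotics for self-similar Gaussian processes in one dimension \cite{lawley2026}. These results rest on the short-time behavior of one FPT, and their relevance to searchers of finite speed is under discussion \cite{gmo,lawley2026}.

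They leave open how long a given number of viscoelastic searchers needs to find a small target in a large cell. This depends on the long-time behavior of one FPT. For Markov processes that behavior follows from the renewal equation \cite{ks,condamin,benichou}. For Gaussian processes with memory, Gu\'erin, Levernier, B\'enichou, and Voituriez \cite{guerin} developed a theory in which the mean FPT in a large domain satisfies
\begin{align}\label{pred1}
\E[\tau]\sim\overline{T}\times\textup{volume}.
\end{align}
Levernier et al.\ \cite{levernier} then argued that in free space, if $\alpha d<2$,
\begin{align}\label{pred2}
\P(\tau>t)\sim S_{0}\,t^{-(1-\alpha d/2)}\quad\text{as }t\to\infty,
\end{align}
and they estimated $S_{0}/\overline{T}$ by a decoupling approximation. Here and below, $f\sim g$ means $f/g\to1$. They noted that even the existence of $S_{0}$ was unproved for fBm. The rigorous results that we know concern \eqref{pred2} in one dimension. Molchan \cite{molchan} found the exponent for fBm, the bounds were sharpened in \cite{aurzada,agp}, and M\"onch \cite{monch} recently obtained the sharp asymptotics for subdiffusive fBm on the line. We know of no proof of \eqref{pred1} for such processes in any dimension, or of \eqref{pred2} for $d\ge2$.

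In this paper, we prove both laws and identify the relation between them. Let $\tau$ be the FPT to a bounded target in $\R^{d}$, and let $\tau_{\ell}$ be the FPT in a periodic box of side $\ell$. Let $V(t)$ be the mean volume swept out by the target when it is carried along the path up to time $t$. We show that for each starting point $x$ there is one number $h(x)\in(0,\infty)$ such that
\begin{align}\label{main}
\E_{x}[\tau_{\ell}]\sim h(x)\,\ell^{d}\quad(\ell\to\infty),\qquad
\P_{x}(\tau>t)\sim h(x)\,V'(t)\quad(t\to\infty).
\end{align}
This holds in every dimension, whether or not the searcher is recurrent, and the motion need not be self-similar. We determine $V'$ in each regime, the growth of $h$ with distance, and the distribution of $\tau_{\ell}$. These results give all the moments of $T_{N}$. For example, if $\alpha d<2$ and the mean-squared displacement is asymptotically a pure power, then as $\ell\to\infty$,
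\begin{align}\label{mainN}
\E[T_{N}]\sim\textup{const}\times
\begin{cases}
\ell^{\,2/\alpha-N(2/\alpha-d)} & \text{if }N<N_{*},\\
\ln\ell & \text{if }N=N_{*},\\
1 & \text{if }N>N_{*},
\end{cases}
\qquad N_{*}:=\frac{2}{2-\alpha d}.
\end{align}

The main tool is an expansion of the searcher into independent Markov modes. Between times $t$ and $Rt$, the $k$th mode has correlation at most $R^{-k/2}$, so the transition operator of the modes is Hilbert-Schmidt. This remains true when the searcher is killed at the target. Perron-Frobenius theory then shows that a surviving searcher forgets everything about its start except one scalar factor, which is $h(x)$. Stationarity of the increments fixes the normalization.

Section~\ref{prelim} describes the model and the modes. Section~\ref{long} states the results for one searcher, and section~\ref{extreme} treats extreme FPTs. Section~\ref{examples} gives examples, and section~\ref{discussion} discusses related work and limitations. The proofs are in the Appendix.

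\section{Preliminaries}\label{prelim}

Under $\P_{x}$, the position of the searcher is $X(t)=x+X^{0}(t)\in\R^{d}$. The coordinates of $X^{0}$ are independent centered Gaussian processes with stationary increments, with $X^{0}(0)=0$ and variance $M(t)$.

\begin{assumption}\label{a1}
There is a positive measure $\nu$ on $(0,\infty)$ such that
\begin{align}\label{M}
M(t)=\int(1-e^{-\lambda t})\,\nu(\dd\lambda)<\infty.
\end{align}
The function $M$ is regularly varying at infinity with index $\alpha\in(0,1)$, which means that $M(ct)/M(t)\to c^{\alpha}$ as $t\to\infty$ for each $c>0$. Also, $M(t)=O(t^{\beta})$ as $t\to0+$ for some $\beta>0$.
\end{assumption}

The last condition ensures continuous paths. The form \eqref{M} covers subdiffusive fBm, for which $M(t)=2K_{\alpha}t^{\alpha}$, and a monomer of an infinite Rouse chain. It also covers the subdiffusive overdamped GLE at equilibrium with a completely monotone friction kernel. Indeed, if the kernel has Laplace transform $\hat{\Gamma}(z)$, then the transform of $M'$ is proportional to $1/(z\hat{\Gamma}(z))$. This is a Stieltjes function whenever $\hat{\Gamma}$ is \cite[Chapter~7]{ssv}, so $M'$ is completely monotone.

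\begin{assumption}\label{a2}
The target $\Omega$ is the closure of a nonempty bounded open set. If $d\ge2$, its complement is connected. If $d=1$, it is an interval centered at the origin.
\end{assumption}

Both assumptions are in force throughout, and $x\notin\Omega$. We confine the searcher by taking its position modulo $\ell$. Thus we set
\begin{align*}
\Omega_{\ell}:=\Omega+\ell\Z^{d},\quad
\tau_{\ell}:=\inf\{t\ge0:X(t)\in\Omega_{\ell}\},\quad
\mathcal{C}_{\ell}:=[-\ell/2,\ell/2)^{d}.
\end{align*}
The value $\ell=\infty$ denotes free space, where we drop the index $\ell$. Define
\begin{align*}
V_{\ell}(t):=\int_{\mathcal{C}_{\ell}}\P_{z}(\tau_{\ell}\le t)\,\dd z.
\end{align*}
This is the mean volume of the set $\Omega-X^{0}[0,t]$, taken modulo $\ell$. We show in the Appendix that $V_{\ell}$ is concave. The right derivative $V'$ of $V=V_{\infty}$ is the Smoluchowski rate at which the target absorbs a uniform cloud of searchers of unit density.

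Let $B$ be the fBm in $\R^{d}$ with $M(t)=t^{\alpha}$, and write $|\cdot|$ for the volume of a set. We put
\begin{align*}
\theta:=\max\Big\{1-\frac{\alpha d}{2},0\Big\},\quad
v:=\E\big|B[0,1]\big|,\quad
I(t):=\int_{1}^{t}\frac{\dd s}{(2\pi M(s))^{d/2}}.
\end{align*}

The following representation underlies all of our proofs. For $k\ge1$, let $D_{k}(t):=|M^{(k)}(t)|=\int\lambda^{k}e^{-\lambda t}\nu(\dd\lambda)$. Define amplitudes $\omega_{k}>0$ and increasing clocks $\zeta_{k}$ by
\begin{align*}
\omega_{0}^{2}=\frac{M}{2},\quad\zeta_{0}=M,\qquad
\omega_{k}^{2}(t)=\frac{t^{k}D_{k}(t)}{2\,k!},\quad\zeta_{k}(t)=\frac{t^{k}}{D_{k}(t)}\quad(k\ge1).
\end{align*}

\begin{lemma}\label{modes}
Let $W_{0},W_{1},\dots$ be independent standard Brownian motions in $\R^{d}$, and let $Y_{k}(t):=W_{k}(\zeta_{k}(t))/\sqrt{\zeta_{k}(t)}$. Then
\begin{align*}
X^{0}(\pm t):=\sum_{k\ge0}(\pm1)^{k}\omega_{k}(t)Y_{k}(t),\quad t>0,
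\end{align*}
defines a two-sided Gaussian process with stationary increments whose coordinates are independent and have variance $M(|t|)$.
\end{lemma}

\section{Long-time distributions for viscoelastic subdiffusion}\label{long}

\subsection{Free space}

Our first theorem shows that the survival probability is proportional to the rate at which new volume is explored, and it identifies that rate.

\begin{theorem}\label{free}
There is a number $h(x)\in(0,\infty)$ such that
\begin{align*}
\P_{x}(\tau>t)\sim h(x)V'(t)\quad\text{as }t\to\infty.
\end{align*}
The function $V'$ is regularly varying with index $-\theta$. Moreover:
\begin{enumerate}
\item[(a)] If $\alpha d<2$, then $0<v<\infty$ and $V'(t)\sim\frac{\alpha d}{2}\,v\,M(t)^{d/2}/t$.
\item[(b)] If $\alpha d=2$ and $I(\infty)=\infty$, then $V'(t)\sim1/I(t)$.
\item[(c)] If $I(\infty)<\infty$, which is always so if $\alpha d>2$, then $V'(\infty)>0$.
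\end{enumerate}
\end{theorem}

In cases (a) and (b) the target is found with probability one, and its shape enters the asymptotics only through $h$. The next result gives the dependence of $h$ on distance.

\begin{theorem}\label{far}
There is a constant $\kappa\in(0,\infty)$, depending only on $\alpha$ and $d$, such that for each unit vector $e$,
\begin{align*}
h(re)\sim\frac{\kappa}{V'(M^{-1}(r^{2}))}\quad\text{as }r\to\infty.
\end{align*}
If $\alpha d\ge2$, then $\kappa=1$.
\end{theorem}

If $M(t)\sim2K_{\alpha}t^{\alpha}$, then $h$ therefore grows like $r^{2/\alpha-d}$ in case (a), grows like $\ln r$ in case (b), and tends to a constant in case (c). These are the three behaviors found for Markov processes in \cite{condamin}.

\subsection{Confinement}

Define a timescale $t_{\ell}$ and a concave function $\Psi$ as follows.
\begin{itemize}
\item If $\alpha d<2$, then $M(t_{\ell})=\ell^{2}$, and $\Psi(s)$ is the mean volume of $B[0,s]$ modulo $\Z^{d}$.
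\item If $\alpha d\ge2$, then $V(t_{\ell})=\ell^{d}$, and $\Psi(s)=1-e^{-s}$.
\end{itemize}

\begin{theorem}\label{box}
With the same $h(x)$ as in Theorem~\ref{free},
\begin{align}\label{mfpt}
\E_{x}[\tau_{\ell}]\sim h(x)\,\ell^{d}\quad\text{as }\ell\to\infty.
\end{align}
Furthermore, at every $s>0$ where $\Psi$ is differentiable,
\begin{align}\label{shape}
\lim_{\ell\to\infty}\frac{t_{\ell}}{\ell^{d}}\,\P_{x}(\tau_{\ell}>st_{\ell})=h(x)\Psi'(s).
\end{align}
\end{theorem}

The function $\Psi$ depends only on $\alpha$ and $d$. Combining Theorems~\ref{free} and \ref{box} gives the exact relation between the constants in \eqref{pred1} and \eqref{pred2}.

\begin{corollary}\label{relation}
Suppose $\alpha d<2$ and $M(t)\sim2K_{\alpha}t^{\alpha}$ as $t\to\infty$. Then $\overline{T}:=\lim_{\ell\to\infty}\ell^{-d}\E_{x}[\tau_{\ell}]$ and $S_{0}:=\lim_{t\to\infty}t^{\theta}\P_{x}(\tau>t)$ exist in $(0,\infty)$, and
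\begin{align*}
S_{0}=\frac{\alpha d}{2}\,v\,(2K_{\alpha})^{d/2}\,\overline{T}.
\end{align*}
\end{corollary}

\section{Extreme first passage times of viscoelastic subdiffusion}\label{extreme}

Let $T_{N}^{\ell}$ be the minimum of $N$ independent copies of $\tau_{\ell}$, all started at $x$, and let $T_{N}=T_{N}^{\infty}$.

\subsection{A fixed number of searchers}

\begin{theorem}\label{fixedN}
Fix $N\ge1$ and $m>0$, and let $\ell\to\infty$.
\begin{enumerate}
\item[(a)] If $N\theta<m$, then $\E[(T_{N})^{m}]=\infty$ and
\begin{align*}
\E[(T_{N}^{\ell})^{m}]\sim\Big(\frac{h(x)\ell^{d}}{t_{\ell}}\Big)^{N}t_{\ell}^{m}\int_{0}^{\infty}ms^{m-1}\Psi'(s)^{N}\,\dd s,
\end{align*}
where the integral is positive and finite.
\item[(b)] If $N\theta=m$ and $M(t)\sim2K_{\alpha}t^{\alpha}$, then $\E[(T_{N}^{\ell})^{m}]\sim(2m/\alpha)S_{0}^{N}\ln\ell$.
\item[(c)] If $N\theta>m$, then $\E[(T_{N}^{\ell})^{m}]\to\E[(T_{N})^{m}]<\infty$.
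\end{enumerate}
\end{theorem}

Taking $m=1$ gives \eqref{mainN}. In particular, some finite number of searchers keeps the mean search time bounded as the box grows if and only if $\alpha d<2$.

\subsection{Many searchers}

Theorem~\ref{fixedN} also decides when the large $N$ theory of \cite{lawley2020} applies. Let $T_{k,N}^{\ell}$ be the $k$th fastest of the $N$ FPTs, and let $L$ be the distance from $x$ to $\Omega$.

\begin{corollary}\label{largeN}
Suppose $M(t)\sim2K_{0}t^{\beta}$ as $t\to0+$, and fix $k\ge1$ and $m\ge1$. If $\ell$ is finite and large enough, or if $\ell=\infty$ and $\alpha d<2$, then
\begin{align*}
\E[(T_{k,N}^{\ell})^{m}]\sim\Big(\frac{L^{2}}{4K_{0}\ln N}\Big)^{m/\beta}\quad\text{as }N\to\infty.
\end{align*}
If $\ell=\infty$ and $\alpha d\ge2$, this moment is infinite for every $N\ge k$.
\end{corollary}

Thus the short-time exponent $\beta$ sets the speed of the fastest searchers, while the long-time exponent $\alpha$ decides whether their mean FPT in free space is finite.

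\section{Examples}\label{examples}

\subsection{A monomer in three dimensions}

A monomer of an infinite discrete Rouse chain has
\begin{align*}
M(t)=\textup{const}\times\int_{0}^{\pi}\frac{1-e^{-2(1-\cos q)t}}{1-\cos q}\,\dd q.
\end{align*}
This is linear at short times and has $\alpha=1/2$. For $d=3$ we get $\theta=1/4$, so the survival probability is asymptotic to $S_{0}t^{-1/4}$. For monomers on $N$ independent chains, the mean of $T_{N}^{\ell}$ grows like $\ell^{3}$, $\ell^{2}$, $\ell$, and $\ln\ell$ for $N=1,2,3,4$. It is bounded for $N\ge5$.

By contrast, Brownian motion in $\R^{3}$ misses the target with positive probability. So does any time change of it, including the force-free fractional Fokker-Planck model of \cite{lawley2020}. For these models $\E[T_{N}^{\ell}]\to\infty$ as $\ell\to\infty$, whatever the value of $N$.

\subsection{The critical exponent}

Let $d=3$ and $M(t)\sim2K_{\alpha}t^{2/3}$, and put $b:=(4\pi K_{\alpha})^{3/2}$. Then $I(t)\sim b^{-1}\ln t$ and $t_{\ell}\sim3b^{-1}\ell^{3}\ln\ell$. Theorems~\ref{free} and \ref{fixedN} give
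\begin{align*}
\P_{x}(\tau>t)\sim\frac{b\,h(x)}{\ln t},\qquad
\E[T_{N}^{\ell}]\sim\frac{h(x)^{N}\ell^{3}}{N}\Big(\frac{b}{3\ln\ell}\Big)^{N-1}.
\end{align*}
Here each additional searcher gains only a logarithmic factor.

\subsection{One dimension}

If $d=1$, then $v=2m_{\alpha}$, where $m_{\alpha}:=\E[\max_{[0,1]}B]$. The decoupling approximation in \cite[Eq.~(18)]{levernier} reads $S_{0}\approx\pi^{-1}\sin(\pi\alpha/2)(4\pi K_{\alpha})^{1/2}\,\overline{T}$. By Corollary~\ref{relation}, the exact value divided by this approximation is
\begin{align*}
\sqrt{\frac{\pi}{2}}\,\frac{\alpha\,m_{\alpha}}{\sin(\pi\alpha/2)}.
\end{align*}
This expression equals one at $\alpha=1$. It diverges as $\alpha\to0$, since $m_{\alpha}$ is at least of order $\alpha^{-1/2}$ \cite{bmnz}.

\section{Discussion}\label{discussion}

We have shown that one function $h(x)$ governs the survival of a viscoelastic searcher in free space, its mean FPT in a large box, and the large-volume asymptotics of extreme FPTs. When $\alpha d<2$, finitely many searchers make the search time independent of the size of the domain. This is a precise form of the advantage of subdiffusion suggested in \cite{guigas}. It comes from long times, so it does not rely on the rare and very fast paths discussed in \cite{gmo,lawley2026}.

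For random walks, the analog of Theorem~\ref{free} is the ratio theorem of Kesten and Spitzer \cite{ks}. The Markov analog of \eqref{shape} appears in \cite{benichou}, and parallel search in confinement was studied for normal diffusion in \cite{rokim}. The power law in Theorem~\ref{free}(a) is not new for fBm on the line, where it is the subject of \cite{monch}. Corollary~\ref{largeN} follows the pattern of \cite{lawley2020,lawley2026}, and its new ingredient is the finiteness of the mean.

Several ideas in the proofs have earlier sources. The relation between survival and explored volume, and the decomposition by the last visit, go back to Dvoretzky and Erd\H{o}s \cite{de}. Aurzada, Guillotin-Plantard, and P\`ene \cite{agp} applied them to processes with stationary increments. The normalization in \eqref{mfpt} is a form of Kac's recurrence formula \cite{kac}. Mueller and Wu \cite{mw} studied the hitting of points by fBm through an infinite-dimensional Markov process, and Durieu and Wang \cite{dw} used decompositions of self-similar Gaussian processes that involve a time-changed Brownian motion. Persistence exponents of Markov chains were treated as eigenvalues in \cite{amz}. Lemma~\ref{product} is a standard kind of estimate for operators that preserve a cone \cite{ruelle}.

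Our results have limitations. The confinement is periodic, which keeps the motion Gaussian, and we do not treat reflecting walls or external forces. Inertia is excluded by \eqref{M}. We do not have closed formulas for $h$, $v$, or $\kappa$ in general. In particular, we make no claim about the Gaussian approximation used in \cite{guerin} to evaluate $\overline{T}$.

\section{Appendix}

Write $\sigma:=\sqrt{M}$. The constants $c,C>0$ may change from line to line. We use Karamata's theorem and Potter's bounds for regularly varying functions freely \cite{bgt}.

\subsection{Modes and killed operators}

\begin{proof}[Proof of Lemma~\ref{modes}]
Let $0<s\le t$. One coordinate of $\omega_{k}Y_{k}$ has covariance $\omega_{k}(s)\omega_{k}(t)\sqrt{\zeta_{k}(s)/\zeta_{k}(t)}$ between these times. This equals $M(s)/2$ if $k=0$ and $s^{k}D_{k}(t)/(2\,k!)$ if $k\ge1$. Also,
\begin{align*}
\sum_{k\ge1}\frac{(\pm s)^{k}}{k!}D_{k}(t)=\int e^{-\lambda t}(e^{\pm\lambda s}-1)\,\nu(\dd\lambda)=M(t)-M(t\mp s).
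\end{align*}
Hence the series converges in $L^{2}$. Its covariance is $\frac12(M(s)+M(t)-M(t-s))$ at times of equal sign, and $\frac12(M(s)+M(t)-M(t+s))$ at times of opposite sign, as required.
\end{proof}

We realize $\P_{x}$ by starting $W_{0}$ at $\sqrt2\,x$. Then $X(t)=\sum_{k}\omega_{k}(t)Y_{k}(t)$, and $Y=(Y_{k})_{k\ge0}$ is a Markov process whose transition law does not depend on $x$. Under $\P_{0}$, each $Y(t)$ has the standard Gaussian product law $\mu$. The norm and inner product below are those of $L^{2}(\mu)$. For $s>0$, the laws of $(Y(t))_{t\ge s}$ under $\P_{x}$ and $\P_{0}$ are equivalent, with density
\begin{align}\label{cm}
r(Y(s))=\exp\big(b\cdot Y_{0}(s)-|b|^{2}/2\big),\quad b:=\sqrt2\,x/\sigma(s).
\end{align}
We record three consequences of the representation.

\emph{Gaussian shift.} The vector $\xi_{s}:=(W_{0}(M(s))-W_{0}(0))/\sqrt2$ has covariance $\frac12M(s)\Id$ and is independent of $(X(t)-\xi_{s})_{t\ge s}$. In particular, it is independent of the increments after time $s$. The law of the increments is stationary and invariant under time reversal. Hence, given the history of $X$ up to time $s$, the position $X(s+u)$ is Gaussian with isotropic covariance at least $\frac12M(u)\Id$.

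A Gaussian density with covariance $\varsigma^{2}\Id$, taken modulo $\ell$, is at most $C(\varsigma^{-d}+\ell^{-d})$. It is at least $c\ell^{-d}$ if $\varsigma/\ell$ is bounded below, and it is uniformly $(1+o(1))\ell^{-d}$ if $\varsigma/\ell\to\infty$. Integrating over $\xi_{s}$ gives
\begin{align}\label{shift}
\P_{0}(X\text{ hits }\Omega_{\ell}\text{ in }[s,t])\le C(\sigma(s)^{-d}+\ell^{-d})V(t).
\end{align}

\emph{Full support.} Condition on $Y(s)$, $Y(t)$, and all modes with $k\ge1$. On $[s,t]$, the path $X$ is then a fixed continuous function plus a time-changed Brownian bridge. Therefore, an open set of continuous paths has positive conditional probability if it contains a path from $X(s)$ to $X(t)$. The same holds for $s=0$, without conditioning on $Y(s)$.

\emph{Compactness.} For $0<s<t$, the correlation between $Y_{k}(s)$ and $Y_{k}(t)$ is $\rho_{k}=\sqrt{\zeta_{k}(s)/\zeta_{k}(t)}$. Since $D_{k}$ decreases and $M$ is concave and strictly increasing,
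\begin{align}\label{rho}
\rho_{k}\le(s/t)^{k/2}\le\rho_{0}=\sigma(s)/\sigma(t)<1,\quad k\ge1.
\end{align}
The transition operator $P_{s,t}$ of $Y$ is diagonal in the Hermite basis, and its squared Hilbert-Schmidt norm is $\prod_{k}(1-\rho_{k}^{2})^{-d}<\infty$. Its kernel is the density of $(Y(s),Y(t))$ with respect to $\mu\otimes\mu$. By Kakutani's dichotomy, this kernel is positive almost everywhere.

For an event $A$ determined by $X$ on $[s,t]$, define the operator $Q_{A}$ by
\begin{align*}
\langle Q_{A}f,g\rangle=\E_{0}[f(Y(s))g(Y(t));A].
\end{align*}
Its kernel is that of $P_{s,t}$ multiplied by $\P_{0}(A\,|\,Y(s),Y(t))$, so it is a Hilbert-Schmidt contraction. Nelson's hypercontractive inequality \cite{nelson} states that $\E_{0}|f(Y(s))g(Y(t))|\le\|f\|_{1+\rho_{0}}\|g\|_{1+\rho_{0}}$. Apply it to $|f|^{q}$ and $|g|^{q}$ with $q=2/(1+\rho_{0})$, and use H\"older's inequality. This gives
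\begin{align}\label{hyper}
\|Q_{A}-Q_{A'}\|\le\P_{0}(A\triangle A')^{(1-\rho_{0})/2}.
\end{align}
Let $Q_{s,t}^{\ell}$ be the operator of the event that $X$ avoids $\Omega_{\ell}$ on $[s,t]$. The Markov property gives $Q^{\ell}_{t,u}Q^{\ell}_{s,t}=Q^{\ell}_{s,u}$, and comparison of kernels gives $\|Q^{\ell}_{s,t}\|\le\|Q_{s,t}\|$.

For $t\ge1$, let $H_{t}^{\ell}$ be the event that $X$ hits $\Omega_{\ell}$ in $[0,1]$ but not in $[1,t]$. Define densities $u_{x}^{\ell}(t)$ and $w^{\ell}(t)$ with respect to $\mu$ by
\begin{align*}
\langle u_{x}^{\ell}(t),g\rangle=\E_{x}[g(Y(t));\tau_{\ell}>t],\quad
\langle w^{\ell}(t),g\rangle=\int_{\mathcal{C}_{\ell}}\E_{z}[g(Y(t));H_{t}^{\ell}]\,\dd z.
\end{align*}
Both are carried from time $s$ to time $t$ by $Q_{s,t}^{\ell}$. The event $H_{t}^{\ell}$ is a hit in $[0,t]$ without a hit in $[1,t]$. Stationarity of increments and translation invariance of volume therefore give
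\begin{align}\label{J}
J_{\ell}(t):=\langle w^{\ell}(t),1\rangle=V_{\ell}(t)-V_{\ell}(t-1).
\end{align}
The left side is nonincreasing in $t$. The same argument applies with any time step in place of $1$, so $V_{\ell}$ is concave.

If $d=1$, all these operators commute with the reflection $Y\mapsto-Y$. In that case we restrict them to even functions, and we replace $u_{x}^{\ell}$ by $(u_{x}^{\ell}+u_{-x}^{\ell})/2$. This does not change $\langle u_{x}^{\ell},1\rangle$. It identifies the two sides of the target, so that the positivity statements below hold in every dimension.

\begin{lemma}\label{entrance}
There is $t_{0}>1$ such that for each $t\ge t_{0}$, the densities $u_{x}^{\ell}(t)$ and $w^{\ell}(t)$ lie in $L^{2}(\mu)$ and converge there to $u_{x}(t)$ and $w(t)$ as $\ell\to\infty$. Both limits are positive almost everywhere on the set of states for which $X(t)\notin\Omega$.
\end{lemma}

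\begin{proof}
For any event $A$, the measure $\P_{z}(A,Y(t)\in\cdot)$ has density $r\,\P_{z}(A\,|\,Y(t))$, where $r$ is given by \eqref{cm} with $z$ and $t$ in place of $x$ and $s$. Its squared norm is at most $(\E_{0}r^{3})^{1/2}\P_{z}(A)^{1/2}$, and $\E_{0}r^{3}=e^{3|b|^{2}}$. Hence its norm is at most
\begin{align}\label{L2}
e^{3|z|^{2}/(2M(t))}\,\P_{z}(A)^{1/4}.
\end{align}
For $z\in\mathcal{C}_{\ell}$, the distance from $z$ to $\Omega_{\ell}$ is at least $|z|-C$. The Gaussian tail of $\sup_{[0,1]}|X^{0}|$ thus bounds the probability of hitting $\Omega_{\ell}$ in $[0,1]$ by $Ce^{-c|z|^{2}}$. For large $t$, this makes \eqref{L2} integrable in $z$, uniformly in $\ell$.

The events for $\ell$ and for $\infty$ differ only if $X$ reaches $\Omega_{\ell}\setminus\Omega$ by time $t$. Applying \eqref{L2} to their symmetric difference and using dominated convergence proves the convergence. Positivity follows from full support and Assumption~\ref{a2}. For $w$, we use starting points $z$ in the interior of $\Omega$.
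\end{proof}

\subsection{The self-similar limit}

Suppose $M(t)=t^{\alpha}$. Then $Y_{k}(e^{s})$ is a stationary Ornstein-Uhlenbeck process in $s$, with rate $\alpha/2$ if $k=0$ and $k-\alpha/2$ if $k\ge1$. Moreover, $t^{-\alpha/2}B(t)$ is a fixed linear function of $Y(t)$. Let $\K_{R}$ be the operator of the event that $B\ne0$ on $[1,R]$. By stationarity, the same operator corresponds to every interval $[a,Ra]$.

\begin{lemma}\label{limit}
There is a unit vector $\phi>0$, with orthogonal projection $\Pi$, such that $\K_{R}\phi=R^{-\theta}\phi$ and $\|R^{\theta}\K_{R}-\Pi\|\to0$ as $R\to\infty$.

If $\alpha d\ge2$, then $v=0$, $\K_{R}=P_{1,R}$, and $\phi=1$. If $\alpha d<2$, then $0<v<\infty$. In that case the occupation measure of $B$ on any $[a,b]$ almost surely has a density in $L^{2}(\R^{d})$, and this density is positive at almost every point of $B[a,b]$.
\end{lemma}

\begin{proof}
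The operators $\K_{R}$ are compact and satisfy $\K_{RR'}=\K_{R}\K_{R'}$. They are self-adjoint by reversibility of the modes, and hence nonnegative definite. Their kernels are positive almost everywhere by full support. The Perron-Frobenius theorem \cite[Theorem~XIII.43]{rs} says that the norm of such an operator is a simple eigenvalue with a positive eigenfunction. The operators commute, so this eigenfunction $\phi$ is common to all of them. The eigenvalue is multiplicative in $R$ and at most one, so it equals $R^{-\vartheta}$ for some $\vartheta\ge0$. Compactness gives a spectral gap, and therefore $\|R^{\vartheta}\K_{R}-\Pi\|\to0$.

The identity \eqref{J} and the $L^{2}$ bound in Lemma~\ref{entrance} remain valid for the target $\{0\}$. For this target, scaling gives $V(t)=vt^{\alpha d/2}$, and $v<\infty$ because $\sup_{[0,1]}|B|$ has all moments. Hence
\begin{align*}
v\big(t^{\alpha d/2}-(t-1)^{\alpha d/2}\big)=\langle\K_{t/t_{0}}w(t_{0}),1\rangle
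=(t/t_{0})^{-\vartheta}\big(\langle w(t_{0}),\phi\rangle\langle\phi,1\rangle+o(1)\big).
\end{align*}
If $v>0$, then $w(t_{0})$ is nonnegative and nonzero, and so $\vartheta=1-\alpha d/2$.

Let $\alpha d\ge2$, and suppose that $v>0$. Then $\vartheta=0$, so $\langle(P_{1,R}-\K_{R})\phi,1\rangle=0$. Since $\phi>0$, the path $B$ almost surely avoids $0$ on $[1,R]$. By \eqref{cm} it almost surely avoids each fixed point, and Fubini's theorem gives $v=0$, a contradiction. Thus $v=0$. It follows that almost every point is almost surely avoided on $[1,R]$, and by \eqref{cm} so is $0$. Hence $\K_{R}=P_{1,R}$, $\phi=1$, and $\vartheta=0$. (The polarity of points is known; see \cite{mw} and its references.)

Let $\alpha d<2$. The Fourier transform of the occupation measure on $[a,b]$ has mean squared $L^{2}$ norm $C\int_{a}^{b}\int_{a}^{b}|t-s|^{-\alpha d/2}\,\dd s\,\dd t<\infty$. So this measure has an $L^{2}$ density, as in \cite{berman}. Say that a path $X$ \emph{charges} $0$ during a compact interval $U$ if
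\begin{align*}
\limsup_{\eps\to0+}\eps^{-d}\,\big|\{t\in U:|X(t)|\le\eps\}\big|>0.
\end{align*}
Charging implies hitting, and a path charges $0$ during a union of two intervals exactly when it does so during one of them. The property is scale invariant. It holds for $B$ on $[1,R]$ exactly when it holds for $s\mapsto e^{-\alpha s/2}B(e^{s})$ on $[0,\ln R]$, so it is also invariant under reversal of $s$.

The first two paragraphs therefore apply with charging in place of hitting. They give operators $\tilde\K_{R}$, whose kernels dominate those of $\K_{R}$, together with $\tilde\phi$, $\tilde\vartheta$, and $\tilde v\le v$. By Lebesgue's differentiation theorem, $\tilde v$ is the mean volume of the set where the occupation density on $[0,1]$ is positive. Thus $v\ge\tilde v>0$, and $\vartheta=\tilde\vartheta=1-\alpha d/2$.

It follows that $\langle(\tilde\K_{R}-\K_{R})\phi,\tilde\phi\rangle=0$. Since both eigenfunctions are positive, $B$ almost surely charges $0$ during $[1,R]$ if it hits $0$ there. By \eqref{cm}, the same is true of $z+B$ for every $z$. Fubini's theorem gives the last assertion on $[1,R]$, and stationarity of increments extends it to every interval.
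\end{proof}

\subsection{Convergence to the limit}

Return to a general $M$, and let $M^{T}(t):=M(Tt)/M(T)$. This function has the form \eqref{M} and converges to $t^{\alpha}$ as $T\to\infty$. All its derivatives converge too, because each is convex or concave. Apply Lemma~\ref{modes} to $M^{T}$ and to $t^{\alpha}$, using the same Brownian motions. This gives pairs $(Y^{T},X^{T})$ and $(Y^{\infty},B)$, and the first has the law of $(Y(T\cdot),X^{0}(T\cdot)/\sigma(T))$.

Each mode converges as $T\to\infty$. The squared amplitudes converge and so does their sum, so $X^{T}(t)\to B(t)$ in $L^{2}$ for each $t$. Assumption~\ref{a1} and Potter's bounds give $M^{T}(t)\le Ct^{c}$ for $t\le1\le T$. By Kolmogorov's criterion, $X^{T}\to B$ uniformly on compact intervals in probability, and the suprema of $|X^{T}|$ on such intervals have bounded moments.

\begin{lemma}\label{sausage}
Fix $0\le a<b$, and let $S^{T}:=\Omega/\sigma(T)-X^{T}[a,b]$ and $S:=-B[a,b]$. Then $\E|S^{T}\triangle S|\to0$ as $T\to\infty$. Also, $\P(z\in S^{T}\triangle S)\to0$ for each fixed $z$, provided that $a>0$ or $z\ne0$.
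\end{lemma}

\begin{proof}
The set $S^{T}$ lies in a neighborhood of the compact set $S$ whose radius tends to zero in probability. The volumes are uniformly integrable, so $\E|S^{T}\setminus S|\to0$. If $\alpha d\ge2$, then $|S|=0$ and the first claim follows.

Let $\alpha d<2$. Let $\chi$ and $\chi_{T}$ be the uniform probability densities on $\Omega$ and $\Omega/\sigma(T)$. The function $\Lambda_{T}(z):=\int_{a}^{b}\chi_{T}(z+X^{T}(t))\,\dd t$ vanishes off $S^{T}$. Let $\Lambda$ be the occupation density of $-B$ on $[a,b]$. The Fourier transforms $\hat\Lambda_{T}(p)$ are bounded, and they converge in probability to $\hat\Lambda(p)$ for each $p$. Moreover,
\begin{align*}
\E\int_{|p|>A}|\hat\Lambda_{T}(p)|^{2}\,\dd p
\le2b\int_{0}^{b}\int_{|p|>A}|\hat\chi(p/\sigma(T))|^{2}e^{-|p|^{2}M^{T}(u)/2}\,\dd p\,\dd u.
\end{align*}
The inner integral is at most $C\min\{\sigma(T)^{d},M^{T}(u)^{-d/2}\}$. So the range $u\le\eta$ contributes at most
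\begin{align*}
C\,\frac{\sigma(T)^{d}}{T}\int_{0}^{\eta T}\min\{1,M(u)^{-d/2}\}\,\dd u,
\end{align*}
which tends to $C\eta^{\theta}/\theta$ as $T\to\infty$. For fixed $\eta$, the range $u>\eta$ contributes an amount that vanishes as $A\to\infty$, uniformly in large $T$. Hence $\Lambda_{T}\to\Lambda$ in $L^{2}(\dd z\,\dd\P)$. Since $\E|\{\Lambda>0\}|<\infty$, it follows that $\E|\{\Lambda>0\}\setminus S^{T}|\to0$. By Lemma~\ref{limit}, the sets $\{\Lambda>0\}$ and $S$ agree up to a null set. This proves the first claim.

If $a>0$, put $\xi:=W_{0}(a^{\alpha}/2)/\sqrt2$. For large $T$, the pair $(X^{T}-\xi,B-\xi)$ on $[a,b]$ is independent of $\xi$, and $\xi$ has a bounded density. Hence $\P(z\in S^{T}\triangle S)\le C\,\E|S^{T}\triangle S|$. If $a=0$ and $z\ne0$, we first discard a short initial interval, during which neither path is likely to travel a distance $|z|/2$.
\end{proof}

Taking $[a,b]=[0,1]$ gives
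\begin{align}\label{Vlim}
V(T)/\sigma(T)^{d}\to v\quad\text{as }T\to\infty.
\end{align}

\begin{lemma}\label{norm}
If $T\to\infty$ and $R_{T}\to R>1$, then $\|Q_{T,R_{T}T}-\K_{R}\|\to0$.
\end{lemma}

\begin{proof}
Fix $1<a<b<R$. By Lemma~\ref{sausage} and the convergence of the modes, $\langle Q_{aT,bT}f,g\rangle\to\langle\K_{b/a}f,g\rangle$ for bounded continuous functions $f,g$ of finitely many modes. These operators are contractions, so $Q_{aT,bT}\to\K_{b/a}$ weakly.

By \eqref{rho} and dominated convergence in the Hermite basis, $P_{T,aT}$ and $P_{bT,R_{T}T}$ converge in Hilbert-Schmidt norm to their self-similar counterparts $P^{\infty}_{1,a}$ and $P^{\infty}_{b,R}$. These are compact. Therefore
\begin{align*}
P_{bT,R_{T}T}\,Q_{aT,bT}\,P_{T,aT}\to P^{\infty}_{b,R}\,\K_{b/a}\,P^{\infty}_{1,a}\quad\text{in norm}.
\end{align*}
The left side is the operator on $[T,R_{T}T]$ of the event that $\Omega$ is avoided on $[aT,bT]$, and the right side has the analogous meaning. By \eqref{hyper} and Lemma~\ref{sausage}, the two sides are asymptotically within
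\begin{align*}
\P(B\text{ hits }0\text{ in }[1,a]\cup[b,R'])^{c}
\end{align*}
of $Q_{T,R_{T}T}$ and $\K_{R}$, respectively. Here $R'>R$ is arbitrary, and $c>0$ depends only on $R$ and $\alpha$. This probability vanishes as $a\to1$ and $b,R'\to R$, because $B$ is continuous and $B(1),B(R)\ne0$ almost surely.
\end{proof}

\subsection{Loss of memory}

Write $(f\otimes g)u:=\langle u,g\rangle f$, so that $\Pi=\phi\otimes\phi$.

\begin{lemma}\label{product}
Let $\eta\le1/10$, and suppose $\|A_{j}-\Pi\|\le\eta$ for all $j$. Put $F_{n}:=A_{n}\cdots A_{1}$ and $\lambda_{n}:=\langle F_{n}\phi,\phi\rangle$. Then $\lambda_{n}>0$. The vectors $f_{n}:=F_{n}\phi/\lambda_{n}$ and $g_{n}:=F_{n}^{*}\phi/\lambda_{n}$ are within $2\eta$ of $\phi$, the sequence $g_{n}$ converges, and
\begin{align*}
F_{n}=\lambda_{n}(f_{n}\otimes g_{n}+Z_{n}),\quad\|Z_{n}\|\le(2\eta)^{n}.
\end{align*}
In particular, $\|F_{n}/\lambda_{n}-\Pi\|\le7\eta$ for all $n\ge1$.
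\end{lemma}

\begin{proof}
We use induction, starting from $F_{0}=\Id$ and $Z_{0}=\Id-\Pi$. The definitions give $Z_{n}\phi=0$ and $\Pi Z_{n}=0$. Write $A_{n+1}=\Pi+E$. Then $q:=\lambda_{n+1}/\lambda_{n}=1+\langle Ef_{n},\phi\rangle\ge0.88$, and direct substitution gives
\begin{align*}
f_{n+1}&=\phi+q^{-1}(\Id-\Pi)Ef_{n},\qquad
g_{n+1}=g_{n}+q^{-1}(EZ_{n})^{*}\phi,\\
Z_{n+1}&=q^{-1}(\Id-f_{n+1}\otimes\phi)EZ_{n}.
\end{align*}
Since $\|f_{n}\|\le1.2$, we get $\|f_{n+1}-\phi\|\le2\eta$. Then $\|\Id-f_{n+1}\otimes\phi\|\le1.2$, so $\|Z_{n+1}\|\le2\eta\|Z_{n}\|$. Finally, $\|g_{n+1}-g_{n}\|\le1.2\,\eta(2\eta)^{n}$, and these bounds sum to at most $2\eta$.
\end{proof}

Put $\gamma:=\langle\phi,1\rangle>0$, and recall from \eqref{J} that $J(t)=V(t)-V(t-1)$.

\begin{proposition}\label{memory}
\begin{enumerate}
\item[(i)] For each $\eta>0$ there are $R$ and $s_{0}$ with the following property. If $s\ge s_{0}$ and $t\ge Rs$, then $Q_{s,t}=\lambda(\Pi+E)$ for some $\lambda>0$ and some $E$ with $\|E\|\le\eta$.
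\item[(ii)] There is $h(x)\in(0,\infty)$ such that $w(t)/J(t)\to\phi/\gamma$ and $u_{x}(t)/J(t)\to h(x)\phi/\gamma$ in $L^{2}(\mu)$ as $t\to\infty$.
\item[(iii)] The function $J$ is regularly varying with index $-\theta$. There is $C$ such that $\|Q_{s,t}\|\le CJ(t)/J(s)$ for all large $s$ and all $t>s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\eta\le7/10$. By Lemmas~\ref{limit} and \ref{norm}, there are $R$ and $s_{0}\ge t_{0}$ such that
\begin{align}\label{step}
\|\rho^{\theta}Q_{s,\rho s}-\Pi\|\le\eta/7\quad\text{for all }s\ge s_{0}\text{ and }\rho\in[R,R^{2}].
\end{align}
Every number at least $R$ is a product of numbers in $[R,R^{2}]$, so Lemma~\ref{product} gives (i).

For (ii), fix $R$ and $s_{0}$ for which \eqref{step} holds with $\eta=7/10$. Put $s_{n}:=R^{n}s_{0}$, and apply Lemma~\ref{product} to $A_{n}:=R^{\theta}Q_{s_{n-1},s_{n}}$. The limit $g$ of $g_{n}$ is nonnegative and nonzero, and it vanishes on states for which $X(s_{0})\in\Omega$. By Lemma~\ref{entrance}, both $\langle u_{x}(s_{0}),g\rangle$ and $\langle w(s_{0}),g\rangle$ are positive. Define
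\begin{align*}
h(x):=\frac{\langle u_{x}(s_{0}),g\rangle}{\langle w(s_{0}),g\rangle}.
\end{align*}
Lemma~\ref{product} gives $R^{n\theta}w(s_{n})/\lambda_{n}=\langle w(s_{0}),g\rangle f_{n}+o(1)$, and likewise for $u_{x}$. Hence, for large $n$,
\begin{align*}
\langle w(s_{n}),\phi\rangle\ge\tfrac12\|w(s_{n})\|,\qquad
\|u_{x}(s_{n})-h(x)w(s_{n})\|=o(\|w(s_{n})\|).
\end{align*}
Now take an arbitrarily small $\eta$, and apply (i) between $s_{n}$ and $t$, where $n$ and $t/s_{n}$ are large. We obtain
\begin{align*}
w(t)=\lambda\langle w(s_{n}),\phi\rangle(\phi+O(\eta)),\quad
u_{x}(t)=\lambda\langle w(s_{n}),\phi\rangle(h(x)\phi+O(\eta)).
\end{align*}
Since $J(t)=\langle w(t),1\rangle$, this proves (ii).

By (ii) and Lemma~\ref{norm}, for each $\rho>1$,
\begin{align*}
\frac{J(\rho t)}{J(t)}=\Big\langle Q_{t,\rho t}\frac{w(t)}{J(t)},1\Big\rangle\to\frac{\langle\K_{\rho}\phi,1\rangle}{\gamma}=\rho^{-\theta}.
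\end{align*}
Finally, use (i) with a small fixed $\eta$. For large $s$ and $t\ge Rs$, we have $\|Q_{s,t}\|\le2\lambda$, and (ii) gives $J(t)/J(s)\ge\lambda/2$. For $t\le Rs$, the bound in (iii) follows from $\|Q_{s,t}\|\le1$ and regular variation.
\end{proof}

\subsection{Proofs of the free space results}

\begin{proof}[Proof of Theorem~\ref{free}]
Concavity gives $J(t+1)\le V'(t)\le J(t)$, so $V'\sim J$. Pairing Proposition~\ref{memory}(ii) with the constant function $1$ gives $\P_{x}(\tau>t)\sim h(x)V'(t)$. By Karamata's theorem,
\begin{align}\label{VJ}
V(t)\sim tJ(t)/(1-\theta).
\end{align}
Together with \eqref{Vlim} and Lemma~\ref{limit}, this proves (a).

For (b) and (c), start the searcher with the uniform density $\chi$ on $\Omega$, and let $n$ be a large integer. With probability $1-o(1)$, we have $X(n)\notin\Omega$. On that event, the last visit to $\Omega$ before time $n$ lies in exactly one interval $[j,j+1)$. Shift time by $j$, using the two-sided process of Lemma~\ref{modes} and translation invariance of volume. This gives
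\begin{align}\label{last}
1-o(1)=\sum_{j=0}^{n-1}\int_{\R^{d}}\E_{z}[\chi(X(-j));H_{n-j}]\,\dd z
=\sum_{j=0}^{n-1}J(n-j)\,e_{j,n}.
\end{align}
Here $e_{j,n}$ is the mean of $\chi(X(-j))$ under the probability measure
\begin{align*}
\overline\P:=J(n-j)^{-1}\int_{\R^{d}}\P_{z}(\,\cdot\,\cap H_{n-j})\,\dd z.
\end{align*}

Apply the Gaussian shift to the process started at time $-j$. On an enlarged probability space, $X(0)-X(-j)$ has a Gaussian component of covariance $\frac12M(j)\Id$ that is independent of the remainder and of the increments after time $0$. The event $H_{n-j}$ involves only $X(0)$ and those increments. So under $\overline\P$, the law of $X(-j)/\sigma(j)$ is a convolution with the Gaussian law of covariance $\frac12\Id$. In particular, its density is bounded and Lipschitz, uniformly in $j\ge1$ and $n$, and
\begin{align}\label{ej}
e_{j,n}\le C\min\{1,M(j)^{-d/2}\}.
\end{align}
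If $I(\infty)<\infty$, these bounds are summable in $j$. If also $J(\infty)=0$, the right side of \eqref{last} would tend to zero by dominated convergence. This proves (c).

Now assume the hypotheses of (b), so that $\phi=1$. Let $j\to\infty$ with $j<n/2$. Under $\overline\P$, the density of $Y(j)$ is proportional to $w(j)F$, where $F:=Q_{j,n-j}^{*}1$. By Proposition~\ref{memory}(ii), $w(j)/J(j)\to1$ in $L^{2}(\mu)$. Also $F/\langle F,1\rangle\to1$ in $L^{2}(\mu)$, uniformly in $n$. To see this, fix $\eta$ and the corresponding $R$ in Proposition~\ref{memory}(i). That result applies if $n-j\ge Rj$. Otherwise $1\ge F\ge Q^{*}_{j,Rj}1$, and the right side tends to $1$ by Lemmas~\ref{limit} and \ref{norm}.

Thus the law of $Y(j)$ under $\overline\P$ tends to $\mu$ in total variation. By Lemma~\ref{modes}, $X(-j)/\sigma(j)$ is a function of $Y(j)$ that is standard Gaussian under $\mu$. Its densities under $\overline\P$ are uniformly Lipschitz, so they converge uniformly to the standard Gaussian density. Hence $e_{j,n}\sim(2\pi M(j))^{-d/2}$.

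Both $J$ and $I$ are slowly varying, and $I(\infty)=\infty$. So the terms of \eqref{last} with $j<n/2$ sum to $(1+o(1))J(n)I(n)$. By \eqref{ej} and \eqref{VJ}, the other terms sum to at most $CnM(n)^{-d/2}J(n)$. This is $o(I(n)J(n))$ by Karamata's theorem. Therefore $J(n)I(n)\to1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{far}]
Let $x=re$ and $s=M^{-1}(r^{2})$. By \eqref{L2}, $\|u_{x}(s)\|$ is bounded uniformly in $r$. Fix a small $\eta$. For large $r$ and $t\ge Rs$, Proposition~\ref{memory} gives
\begin{align*}
\P_{x}(\tau>t)=\lambda\big(\gamma\langle u_{x}(s),\phi\rangle+O(\eta)\big),\quad
J(t)=\lambda J(s)(1+O(\eta)).
\end{align*}
Dividing and letting $t\to\infty$ shows that $h(x)J(s)=\gamma\langle u_{x}(s),\phi\rangle+o(1)$ as $r\to\infty$.

By Lemma~\ref{sausage} with $T=s$ and $z=e$, the densities $u_{x}(s)$ converge weakly to the density $u_{*}$ of the state at time $1$ for the process $e+B$ killed at the origin. Thus $h(x)J(s)\to\kappa:=\gamma\langle u_{*},\phi\rangle$. This number is positive by full support, and it is independent of $e$ by rotation invariance. If $\alpha d\ge2$, then $\phi=1$ and there is no killing, so $\kappa=1$.
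\end{proof}

\subsection{Proofs of the results in confinement}

Theorem~\ref{free}, \eqref{Vlim}, and \eqref{VJ} give the following in all regimes, where $\asymp$ means that the ratio is bounded above and below for large $\ell$:
\begin{align}\label{scales}
V(t_{\ell})\asymp t_{\ell}J(t_{\ell})\asymp\ell^{d},\quad
1+I(t_{\ell})\asymp t_{\ell}\ell^{-d},\quad
\sigma(t_{\ell})\ge c\ell.
\end{align}
If $\alpha d\ge2$, then $v=0$, and so $\sigma(t_{\ell})/\ell\to\infty$.

\begin{lemma}\label{tail}
For large $\ell$, all starting points $z$, and all $0\le s<t$,
\begin{align*}
\P_{z}(X\text{ avoids }\Omega_{\ell}\text{ on }[s,t])\le Ce^{-c(t-s)/t_{\ell}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal{F}_{s}$ be the history of $X$ up to time $s$, and let $\mathcal{O}$ be the time spent in $\Omega_{\ell}$ during $[s+t_{\ell}/2,s+t_{\ell}]$. The conditional variance bound from the Gaussian shift and \eqref{scales} give $\E[\mathcal{O}\,|\,\mathcal{F}_{s}]\ge ct_{\ell}\ell^{-d}$. They also give, for every $s'$,
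\begin{align*}
\int_{0}^{t_{\ell}}\P(X(s'+u)\in\Omega_{\ell}\,|\,\mathcal{F}_{s'})\,\dd u
\le C\big(1+I(t_{\ell})+t_{\ell}\ell^{-d}\big)\le Ct_{\ell}\ell^{-d}.
\end{align*}
Hence $\E[\mathcal{O}^{2}\,|\,\mathcal{F}_{s}]\le Ct_{\ell}\ell^{-d}\,\E[\mathcal{O}\,|\,\mathcal{F}_{s}]$. The Cauchy-Schwarz inequality yields $\P(\mathcal{O}>0\,|\,\mathcal{F}_{s})\ge c$. Iterating over consecutive intervals of length $t_{\ell}$ completes the proof.
\end{proof}

\begin{proposition}\label{compare}
Let $t\to\infty$ and $\ell\to\infty$ in any manner, and put $\Phi_{\ell}(t):=J(\min\{t,t_{\ell}\})e^{-ct/t_{\ell}}$ with $c>0$ small enough. Then
\begin{align}\label{cmp1}
\P_{x}(\tau_{\ell}>t)=h(x)J_{\ell}(t)+o(\Phi_{\ell}(t)),\qquad J_{\ell}(t)=O(\Phi_{\ell}(t)).
\end{align}
If in addition $t/t_{\ell}\to0$, then
\begin{align}\label{cmp2}
\|w^{\ell}(t)-w(t)\|=o(J(t)).
\end{align}
\end{proposition}

\begin{proof}
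Let $\eps>0$. By Proposition~\ref{memory}(ii), we can fix a large $s$ such that
\begin{align*}
\|u_{x}(s)-h(x)w(s)\|<\eps J(s),\quad\|w(s)\|<2J(s)/\gamma.
\end{align*}
By Lemma~\ref{entrance}, the same bounds hold for $u_{x}^{\ell}(s)$ and $w^{\ell}(s)$ when $\ell$ is large. Since $\|Q^{\ell}_{s,t}\|\le CJ(t)/J(s)$, we obtain for all $t>s$ that
\begin{align*}
\|u^{\ell}_{x}(t)-h(x)w^{\ell}(t)\|\le C\eps J(t),\quad\|w^{\ell}(t)\|\le CJ(t).
\end{align*}
If $t\le t_{\ell}$, pair these vectors with $1$. If $t>t_{\ell}$, pair the vectors at time $t_{\ell}$ with $F:=(Q^{\ell}_{t_{\ell},t})^{*}1$. Since $0\le F\le1$, Lemma~\ref{tail} gives $\|F\|^{2}\le\langle F,1\rangle\le Ce^{-ct/t_{\ell}}$. This proves \eqref{cmp1}.

For \eqref{cmp2}, keep $s$ fixed and write
\begin{align*}
w(t)-w^{\ell}(t)=Q^{\ell}_{s,t}\big(w(s)-w^{\ell}(s)\big)+(Q_{s,t}-Q^{\ell}_{s,t})w(s).
\end{align*}
The first term is $o(J(t))$ by Lemma~\ref{entrance}. For the second, choose $s=s_{0}<\dots<s_{n}=t$ with $s_{j+1}/s_{j}\in[2,4]$. Let $\pi_{j}$ be the $\P_{0}$-probability of hitting $\Omega_{\ell}\setminus\Omega$ during $[s_{j},s_{j+1}]$. Telescoping the product, and using \eqref{hyper} and Proposition~\ref{memory}(iii), gives
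\begin{align*}
\|Q_{s,t}-Q^{\ell}_{s,t}\|\le C\,\frac{J(t)}{J(s)}\sum_{j}\pi_{j}^{a}
\end{align*}
for a fixed $a>0$. Let $\delta\in(0,1)$. If $\sigma(s_{j})\le\delta\ell$, we use $\pi_{j}\le C\sigma(s_{j})/\ell$, which follows from Markov's inequality for $\sup_{[0,4s_{j}]}|X^{0}|$. Otherwise, \eqref{shift} gives $\pi_{j}\le C(\delta\ell)^{-d}V(s_{j+1})$. Both $\sigma$ and $V$ are regularly varying with positive index, so these bounds sum geometrically:
\begin{align*}
\sum_{j}\pi_{j}^{a}\le C\delta^{a}+C\big(\delta^{-d}\ell^{-d}V(t)\big)^{a}.
\end{align*}
By \eqref{scales}, $\ell^{-d}V(t)\to0$ when $t/t_{\ell}\to0$. Letting $\delta\to0$ proves \eqref{cmp2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{box}]
Lemma~\ref{tail} gives $V_{\ell}(\infty)=\ell^{d}$. So by \eqref{J},
\begin{align*}
\int_{1}^{\infty}J_{\ell}(t)\,\dd t=\ell^{d}-\int_{0}^{1}V_{\ell}(t)\,\dd t=\ell^{d}-O(1).
\end{align*}
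Also $\int_{1}^{\infty}\Phi_{\ell}(t)\,\dd t=O(\ell^{d})$ by \eqref{scales}. Any bounded range of $t$ contributes $O(1)$ to the integrals of $\P_{x}(\tau_{\ell}>t)$ and $J_{\ell}(t)$. Integrating \eqref{cmp1} therefore proves \eqref{mfpt}.

Let $\Psi_{\ell}(s):=\ell^{-d}V_{\ell}(st_{\ell})$. We claim that $\Psi_{\ell}\to\Psi$ pointwise. By concavity, this implies $t_{\ell}\ell^{-d}J_{\ell}(st_{\ell})\to\Psi'(s)$ wherever $\Psi$ is differentiable, and then \eqref{shape} follows from \eqref{cmp1}.

If $\alpha d<2$, the claim follows from Lemma~\ref{sausage} with $T=t_{\ell}$ and $[a,b]=[0,s]$. Indeed, reduction modulo $\Z^{d}$ does not increase the volume of a symmetric difference.

Let $\alpha d\ge2$, so that $\phi=1$ and $J$ is slowly varying. Choose $r=r_{\ell}$ with $r/t_{\ell}\to0$ so slowly that $J(r)\sim J(t_{\ell})$ and $\sigma(r)/\ell\to\infty$. By \eqref{VJ}, $J(r)\sim\ell^{d}/t_{\ell}$. By \eqref{cmp2} and Proposition~\ref{memory}(ii), $w^{\ell}(r)/J(r)\to1$ in $L^{2}(\mu)$. Hence, for $t=st_{\ell}$,
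\begin{align*}
\frac{J_{\ell}(t)}{J(r)}=\P_{0}(X\text{ avoids }\Omega_{\ell}\text{ on }[r,t])+o(1)
=1-\ell^{-d}V_{\ell}(t-r)+o(1).
\end{align*}
The second equality holds because the Gaussian shift $\xi_{r}$ is asymptotically uniform modulo $\ell$. The functions $\Psi_{\ell}$ are concave, increasing, and bounded by one. Also $\Psi_{\ell}(s)\le V(st_{\ell})/V(t_{\ell})\to s$. So every subsequential limit $\tilde\Psi$ is concave, has $\tilde\Psi(0+)=0$, and satisfies $\tilde\Psi'=1-\tilde\Psi$ almost everywhere. Thus $\tilde\Psi(s)=1-e^{-s}$, which proves the claim.
\end{proof}

\subsection{Proofs of the results on extreme FPTs}

\begin{proof}[Proof of Theorem~\ref{fixedN}]
We use the identity
\begin{align*}
\E[(T_{N}^{\ell})^{m}]=\int_{0}^{\infty}mt^{m-1}\P_{x}(\tau_{\ell}>t)^{N}\,\dd t.
\end{align*}
For $\ell=\infty$, Theorem~\ref{free} shows that this is finite if $N\theta>m$ and infinite if $N\theta<m$. Since $\tau_{\ell}\le\tau$ and $\tau_{\ell}\to\tau$ almost surely, dominated convergence gives (c).

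For (a), choose $\delta>0$ with $N(\theta+\delta)<m$, and substitute $t=st_{\ell}$. By \eqref{cmp1}, \eqref{scales}, and Potter's bounds, there is $t_{1}$ such that for large $\ell$ and $st_{\ell}\ge t_{1}$,
\begin{align*}
t_{\ell}\ell^{-d}\,\P_{x}(\tau_{\ell}>st_{\ell})\le C\max\{s^{-\theta-\delta},1\}e^{-cs}.
\end{align*}
So \eqref{shape} and dominated convergence give the stated formula for the part of the integral over $t\ge t_{1}$. The limiting integral is finite by this bound, and it is positive because $\Psi$ is not constant. The part over $t\le t_{1}$ is bounded. It is negligible because $t_{\ell}^{m}J(t_{\ell})^{N}\to\infty$.

For (b), Proposition~\ref{compare} gives $\P_{x}(\tau_{\ell}>t)\sim S_{0}t^{-\theta}$ when $t\to\infty$ and $t/t_{\ell}\to0$. For each fixed $\eps>0$, the ranges $t\le1/\eps$ and $t\ge\eps t_{\ell}$ contribute bounded amounts, the latter by \eqref{cmp1}. Hence the integral is asymptotic to $mS_{0}^{N}\ln t_{\ell}$, and $\ln t_{\ell}\sim(2/\alpha)\ln\ell$.
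\end{proof}

\begin{proof}[Proof of Corollary~\ref{largeN}]
Concavity of $M$ forces $\beta\le1$. For large $\ell$, the distance from $x$ to $\Omega_{\ell}$ is $L$. Since $\E\sup_{[0,t]}|X^{0}|\to0$ as $t\to0+$, the Borell-TIS inequality gives
\begin{align*}
\P_{x}(\tau_{\ell}\le t)\le\exp\Big(-\frac{(L-o(1))^{2}}{2M(t)}\Big).
\end{align*}
For a lower bound, require $X(t)$ to lie in a small ball inside $\Omega$ near a point closest to $x$. Together these give $t^{\beta}\ln\P_{x}(\tau_{\ell}\le t)\to-L^{2}/(4K_{0})$.

Theorem~6 of \cite{lawley2020} states that if $t^{\beta}\ln\P(\tau\le t)\to-C<0$ as $t\to0+$ with $\beta\in(0,1]$, and if $\E[T_{N}]<\infty$ for some $N$, then $\E[(T_{k,N})^{m}]\sim(C/\ln N)^{m/\beta}$. The finiteness hypothesis holds for large finite $\ell$ by Lemma~\ref{tail}. It holds for $\ell=\infty$ and $\alpha d<2$ by Theorem~\ref{fixedN}(c). The last assertion follows from Theorem~\ref{fixedN}(a), since the $k$th fastest FPT is at least $T_{N}$.
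\end{proof}

\end{document}
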